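\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\step}[2]{\par\bigskip\noindent\fbox{\textbf{Step #1:} #2}\par\nopagebreak\bigskip\noindent}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{QUE}[Teo]{Question}
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\title[On the maximality of affine maximal hypersurfaces]{On the maximality of affine maximal hypersurfaces in higher dimensions}
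\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sign of the second variation of the affine area
\[
\A(x)\doteq\int_M K^{\frac{1}{n+2}}\,d\mathcal H^n
\]
at a locally strongly convex critical hypersurface $x:M^n\to\R^{n+1}$. E. Calabi proved in 1982 that it is negative for surfaces and for graphs, and the general case has been open since. We prove that it is negative in every dimension, with no assumption on the shape of the hypersurface, for all variations whose normal speed does not change sign. The proof is an exact representation as a sum of three squares, which are nonlinear in the normal speed. Consequently, every affine maximal hypersurface is a strict local maximizer from either side. For hypersurfaces of revolution we obtain negativity for all variations and in all dimensions, removing the conditions on the meridian in a theorem of P. Krauter. We also show by an example that the one-sided statement is false for the area of the Calabi metric if $n\ge3$. The case of sign-changing variations of a general hypersurface remains open.
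\end{abstract}

\maketitle

\par\medskip\noindent
{\sc MSC (2020): 53A15, 35J96, 49Q10.}
\par\medskip

\section{Introduction}

A basic problem in affine differential geometry is to decide whether the critical points of the affine area are maxima. Let $n\geq 2$ and let $x:M\to\R^{n+1}$ be a smooth immersion of a connected $n$-manifold without boundary. We always assume that $x$ is \emph{locally strongly convex}, i.e. that its second fundamental form is definite. Its \emph{affine area} is
\begin{equation}\label{area}
\A(x)\doteq\int_M K^{\theta}\,d\mathcal H^n,\qquad \theta\doteq\frac1{n+2},
\end{equation}
where $K>0$ is the Gauss curvature. When we compare two immersions which agree outside a compact set, it is understood that we integrate over a compact region containing that set. The functional $\A$ is invariant under volume preserving affine maps, and it is the Riemannian volume of the Blaschke metric $g$. An immersion is critical for $\A$ if and only if its affine shape operator $B$ satisfies
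\begin{equation}\label{EL}
\tr B=0.
\end{equation}
All these objects are recalled in Section \ref{prel}.
\\
\\
Solutions of \eqref{EL} were for a long time called affine minimal, see for instance \cite{CHE}. In \cite{CAL}, E. Calabi computed the second variation at such a solution. If $x_t$ is a compactly supported variation of $x$, and its \emph{normal speed} $\varphi$ is the component of $\partial_tx_t|_{t=0}$ along the affine normal, then
\begin{equation}\label{second}
\frac{d^2}{dt^2}\Big|_{t=0}\A(x_t)=-\frac{n+1}{(n+2)^2}\,\Q(\varphi),
\end{equation}
where, with all operations referring to $g$,
\begin{equation}\label{Q}
\Q(\varphi)\doteq\int_M\Big((\Delta\varphi)^2-(n+2)B(\nabla\varphi,\nabla\varphi)+(n+2)|B|^2\varphi^2\Big)\,dV.
\end{equation}
Since $B$ is trace-free, the middle term has no sign. Nevertheless, Calabi obtained the following.

\begin{Teo}[\cite{CAL}]\label{t:calabi}
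Let $x$ satisfy \eqref{EL}. If $n=2$, or if $x$ parametrizes the graph of a function, then $\Q(\varphi)>0$ for every nonzero $\varphi\in C_c^\infty(M)$.
\end{Teo}

For this reason solutions of \eqref{EL} are now called \emph{affine maximal}. We refer to \cite{WAN,TW} for their theory, and in particular for the affine Bernstein and Plateau problems. The case of graphs is a consequence of concavity: the graph of $u$ has affine area $\int\det^\theta(D^2u)$, and $\theta<\frac1n$. This argument needs a fixed direction transversal to the whole hypersurface, and it does not survive a partition of unity. Thus the name is fully justified only if one can answer the following:

\begin{QUE}\label{QUES}
Let $n\geq3$. Is $\Q$ positive definite on every affine maximal hypersurface?
\end{QUE}

The question is recorded as open in the recent paper \cite{SXX}. For $n=2$, Calabi integrates by parts and writes $\Q$ as a sum of squares. As reported in \cite[Sec. 3]{SXX}, P. Krauter showed that a reduction of this kind is not available if $n\geq 3$. In \cite{KRA}, Krauter also proved positivity for hypersurfaces of revolution whose meridian satisfies certain additional conditions.
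\\
\\
In this paper we answer Question \ref{QUES} for one-sided variations of arbitrary hypersurfaces, and for arbitrary variations of hypersurfaces of revolution. We do not answer it in full. Our main observation is that a sum of squares does exist in every dimension, provided the expressions being squared are only required to be $1$-homogeneous in $\varphi$, rather than linear. Below, $A$ is the cubic form of $x$, $A\nabla\varphi$ is the symmetric tensor $A(\nabla\varphi,\cdot,\cdot)$, and $T^\circ$ is the trace-free part of a symmetric tensor $T$.

\begin{Teo}[Stability under one-sided variations]\label{t:main}
Let $n\geq2$ and let $x:M\to\R^{n+1}$ be affine maximal. Let $\varphi\in C_c^\infty(M)$ be nonzero and satisfy
\begin{equation}\label{touch}
\nabla\varphi=0\quad\text{on }\{\varphi=0\},
\end{equation}
as is the case if $\varphi\geq0$ or $\varphi\leq0$. Set $e\doteq\frac{\nabla\varphi\otimes\nabla\varphi}{\varphi}$ where $\varphi\ne0$, and $e\doteq 0$ elsewhere. Then $e\in L^2(M)$ and
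\begin{equation}\label{SOS}
\begin{split}
\Q(\varphi)&=\theta\int_M\Big|\big(\nabla^2\varphi+A\nabla\varphi+(n+2)\varphi B-(1-\theta)e\big)^\circ\Big|^2dV\\
&\quad+(1-\theta)\int_M\Big|\big(\nabla^2\varphi-A\nabla\varphi-\theta e\big)^\circ\Big|^2dV
+\frac1n\int_M\big(\Delta\varphi-(1-\theta)\tr e\big)^2dV.
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{lower}
\Q(\varphi)\geq\frac1n\left(\frac{2n+3}{n+2}\right)^2\frac{\left(\int_M|\nabla\varphi|^2\,dV\right)^2}{\int_M\varphi^2\,dV}>0.
\end{equation}
\end{Teo}

The hypersurface need not be embedded, nor lie on the boundary of a convex set, and the constant in \eqref{lower} depends only on $n$.

To pass from the second variation to the functional itself, let $\xi$ be the affine normal and set
\begin{equation}\label{xphi}
x_\varphi\doteq x+\varphi\,\xi-dx(\nabla\varphi).
\end{equation}
We will see in Section \ref{prel} that, for $\varphi$ small in $C^2$, this is the hypersurface whose tangent hyperplanes are those of $x$ translated by $\varphi\xi$. Hence $\varphi\geq0$ means that all tangent hyperplanes are pushed inwards, and $\varphi\le0$ that they are all pushed outwards.

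\begin{Cor}\label{c:local}
Let $x:M\to\R^{n+1}$ be affine maximal and let $F\subset M$ be compact. There exist $\delta,c>0$ such that
\[
\A(x_\varphi)\leq\A(x)-c\|\varphi\|_{W^{2,2}(M)}^2
\]
for every smooth $\varphi$ supported in $F$ which does not change sign and satisfies $\|\varphi\|_{C^2}\leq\delta$.
\end{Cor}

Theorem \ref{t:main} and Corollary \ref{c:local} are proved in Section \ref{onesided}. In Section \ref{revol} we turn to variations which may change sign, under a symmetry assumption. Write $n=k+m$ with $k,m\geq1$ and consider
\begin{equation}\label{rot}
x(z,\omega)=(z,h(z)\omega)\in\R^k\times\R^{m+1},\qquad (z,\omega)\in M\doteq G\times\Sp^m,
\end{equation}
where $G\subset\R^k$ is a domain, $h>0$ and $D^2h<0$. We denote by $\overline\varphi(z)$ the average of $\varphi(z,\cdot)$ over $\Sp^m$.

\begin{Teo}[Stability under rotational symmetry]\label{t:rot}
Let the hypersurface \eqref{rot} be affine maximal and let $\varphi\in C_c^\infty(M)$ be nonzero.
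\begin{itemize}
\item[(i)] We have $\Q(\varphi)\geq\Q(\overline\varphi)$, with equality only if $\varphi=\overline\varphi$. In particular, $\Q(\varphi)>0$ if $\overline\varphi$ does not change sign.
\item[(ii)] If $k=1$, i.e. if $x$ is a hypersurface of revolution, then $\Q(\varphi)>0$ with no further assumption.
\end{itemize}
\end{Teo}

Part (ii) is not covered by Theorem \ref{t:calabi}. Indeed, for $k=1$ equation \eqref{EL} is a fourth order ODE for $h$, which can be solved locally with $h'(0)=0$. The resulting band around the equator is not a graph in any direction.
\\
\\
Our last result concerns the companion functional
\[
\mathcal C(u)\doteq\int{\det}^{\frac12}(D^2u)\,dy,
\]
which is the volume of the Calabi metric $D^2u$ of a convex function $u$. Its critical points have negative second variation if $n=2$, and the higher dimensional case is left open in \cite[Sec. 3]{SXX}, next to Question \ref{QUES}. In Section \ref{fail} we show that here the answer is negative, even for one-sided variations. So Theorem \ref{t:main} is not a general feature of powers of the Hessian determinant.

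\begin{prop}\label{p:counter}
Let $n\geq3$. The function $u(y)=-\sum_{i=1}^n\log y_i$ is critical for $\mathcal C$ on $(0,\infty)^n$, and there is a smooth compactly supported $\eta\geq0$ such that $\frac{d^2}{dt^2}\big|_{t=0}\mathcal C(u+t\eta)>0$.
\end{prop}

For the convenience of the reader, the three classical integrability conditions that we need are derived in Appendix \ref{AppA}.

\section{Notation and technical preliminaries}\label{prel}

The symbols $\nabla$, $\Delta$, $\dv$ and $dV$ refer to the Blaschke metric and its Levi-Civita connection. Components are taken in a local orthonormal frame, repeated indices are summed, and a comma denotes covariant differentiation. For functions and tensors on $M$, we write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(M,dV)$.

\subsection{The Blaschke structure}
The facts in this subsection are standard, see \cite{LSZ}. In local coordinates $u$, the integrand of \eqref{area} is
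\begin{equation}\label{element}
dV=\Big|\det\big[\det(\partial_1x,\dots,\partial_nx,\partial_{ij}x)\big]_{i,j}\Big|^{\theta}\,du.
\end{equation}
The Blaschke metric $g$, the inward affine normal $\xi$, the cubic form $A$ and the shape operator $B$ are related by
\begin{equation}\label{structure}
x_{,ij}=A_{ijk}\,x_{,k}+\delta_{ij}\,\xi,\qquad \xi_{,i}=-B_{ik}\,x_{,k},\qquad |\det(x_{,1},\dots,x_{,n},\xi)|=1.
\end{equation}
The tensors $A$ and $B$ are totally symmetric, and $A_{iik}=0$. If \eqref{EL} holds, which we assume from now on, then
\begin{equation}\label{integr}
A_{ijk,k}=-\frac n2B_{ij},\qquad B_{ij,j}=A_{ijk}B_{jk},\qquad \Ric_{ij}=A_{ikl}A_{jkl}+\frac{n-2}{2}B_{ij}.
\end{equation}
Note also that $M$ is not compact, since on a closed hypersurface a dilation changes $\A$ to first order.

\subsection{Quadratic integral identities}
Fix $\varphi\in C_c^\infty(M)$ and introduce the symmetric trace-free tensors
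\[
P\doteq(\nabla^2\varphi)^\circ+A\nabla\varphi,\qquad R\doteq(\nabla^2\varphi)^\circ-A\nabla\varphi,\qquad C\doteq\varphi B,
\]
together with the numbers
\[
D\doteq\|\Delta\varphi\|^2,\qquad b\doteq\int_MB(\nabla\varphi,\nabla\varphi)\,dV.
\]
In this notation,
\begin{equation}\label{Qshort}
\Q(\varphi)=D-(n+2)b+(n+2)\|C\|^2.
\end{equation}
We integrate the divergences of the vector fields $A_{ijk}\varphi_{,i}\varphi_{,j}$ and $\varphi B_{ij}\varphi_{,i}$. By the first two equations in \eqref{integr}, this gives
\begin{equation}\label{id1}
\langle\nabla^2\varphi,A\nabla\varphi\rangle=\frac n4\,b,\qquad \langle P,C\rangle=-b.
\end{equation}
Bochner's formula, the last equation in \eqref{integr} and \eqref{id1} yield
\[
D=\|\nabla^2\varphi\|^2+\|A\nabla\varphi\|^2+\frac{n-2}2\,b=\|\nabla^2\varphi+A\nabla\varphi\|^2-b=\|P\|^2+\frac Dn-b.
\]
Since $\|P\|^2-\|R\|^2=4\langle\nabla^2\varphi,A\nabla\varphi\rangle=nb$, we arrive at
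\begin{equation}\label{id2}
\|P\|^2=\frac{n-1}{n}D+b,\qquad \|R\|^2=\frac{n-1}{n}D-(n-1)b.
\end{equation}

\subsection{The second variation}\label{secvar}
Set $S\doteq\nabla^2\varphi+A\nabla\varphi+\varphi B$. Differentiating \eqref{xphi} with the help of \eqref{structure}, we find
\[
(x_\varphi)_{,i}=(\delta_{ik}-S_{ik})\,x_{,k}.
\]
Therefore, if $|S|<1$, the map $x_\varphi$ is an immersion with the same tangent spaces as $x$. The $\xi$-component of $(x_\varphi)_{,ij}$ is $\delta_{ij}-S_{ij}$, so that $x_\varphi$ is locally strongly convex. By \eqref{element},
\begin{equation}\label{exact}
\A(x_\varphi)=\int_M{\det}^{1-\theta}(\Id-S)\,dV.
\end{equation}
We have $\tr S=\Delta\varphi$ and, by \eqref{id1}-\eqref{id2},
\[
\|S\|^2=\frac Dn+\|P+C\|^2=D-b+\|C\|^2.
\]
Hence
\[
\frac{d^2}{dt^2}\Big|_{t=0}\A(x_{t\varphi})=(1-\theta)\big((1-\theta)D-\|S\|^2\big)=-\theta(1-\theta)\,\Q(\varphi).
\]
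This proves \eqref{second}, because at a critical point of a parametrization invariant functional the second variation depends only on the normal speed.

\section{One-sided maximality in every dimension}\label{onesided}

\subsection{Proof of Theorem \ref{t:main}}
We keep the notation of Section \ref{prel}, and we set in addition
\[
\tau\doteq\tr e,\qquad E\doteq e^\circ.
\]
As $e$ has rank at most one, $|e|=|\tau|$ pointwise. The argument has three steps.

\step{1}{two nonlinear identities.}
For $\eps>0$ let
\[
e_\eps\doteq\frac{\operatorname{sgn}\varphi}{|\varphi|+\eps}\,\nabla\varphi\otimes\nabla\varphi,\qquad \tau_\eps\doteq\tr e_\eps,\qquad X_\eps\doteq\tau_\eps\nabla\varphi.
\]
The field $X_\eps$ is smooth on $\{\varphi\neq0\}$, where $|X_\eps|\le C_\eps|\nabla\varphi|^3$ and $|\nabla X_\eps|\leq C_\eps|\nabla\varphi|^2$. By \eqref{touch}, it is of class $C^1$ on $M$, and its derivative vanishes on $\{\varphi=0\}$. Integrating its divergence, we obtain
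\begin{equation}\label{quartic}
\|\tau_\eps\|^2=2\langle\nabla^2\varphi,e_\eps\rangle+\langle\Delta\varphi,\tau_\eps\rangle.
\end{equation}
This integration by parts is well known from the study of roots of nonnegative functions, see for instance \cite{LV}. It implies that $\|\tau_\eps\|\leq2\|\nabla^2\varphi\|+\|\Delta\varphi\|$. Since $|\tau_\eps|$ increases to $|\tau|$ as $\eps\to0$, we deduce that $e\in L^2(M)$, and then that $e_\eps\to e$ in $L^2(M)$. We pass to the limit in \eqref{quartic} and separate the traces. Recalling that $2(\nabla^2\varphi)^\circ=P+R$, we get
\begin{equation}\label{id3}
\langle P+R,E\rangle+\frac{n+2}{n}\langle\Delta\varphi,\tau\rangle=\|\tau\|^2.
\end{equation}
The second identity needs no integration by parts. Because $B$ is trace-free and $\varphi e=\nabla\varphi\otimes\nabla\varphi$ everywhere,
\begin{equation}\label{id4}
\langle C,E\rangle=b.
\end{equation}
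We also record that
\begin{equation}\label{id5}
\|E\|^2=\frac{n-1}{n}\|\tau\|^2.
\end{equation}

\step{2}{proof of \eqref{SOS}.}
Call $I_1,I_2,I_3$ the three terms on the right hand side of \eqref{SOS}. Since $(n+2)\theta=1$, they expand as
\begin{align*}
I_1&=\theta\big\|P+(n+2)C-(1-\theta)E\big\|^2\\
&=\theta\|P\|^2+(n+2)\|C\|^2+2\langle P,C\rangle-2(1-\theta)\langle C,E\rangle-2\theta(1-\theta)\langle P,E\rangle+\theta(1-\theta)^2\|E\|^2,\\
I_2&=(1-\theta)\|R-\theta E\|^2=(1-\theta)\|R\|^2-2\theta(1-\theta)\langle R,E\rangle+\theta^2(1-\theta)\|E\|^2,\\
I_3&=\frac Dn-2\theta(1-\theta)\frac{n+2}{n}\langle\Delta\varphi,\tau\rangle+\theta(1-\theta)\frac{n+1}{n}\|\tau\|^2.
\end{align*}
Add the last two terms of each of these expansions. By \eqref{id3} and \eqref{id5}, the result is
\[
\theta(1-\theta)\left(-2+\frac{n-1}{n}+\frac{n+1}{n}\right)\|\tau\|^2=0.
\]
In the remaining terms we insert \eqref{id1}, \eqref{id2} and \eqref{id4}. This gives
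\[
I_1+I_2+I_3=\left(\frac{n-1}{n}+\frac1n\right)D+\Big(\theta-(1-\theta)(n-1)-2-2(1-\theta)\Big)b+(n+2)\|C\|^2.
\]
The coefficient of $b$ is $(n+2)\theta-(n+3)=-(n+2)$. Comparing with \eqref{Qshort}, we obtain \eqref{SOS}.

\step{3}{proof of \eqref{lower}.}
As $\varphi\tau=|\nabla\varphi|^2$ and $\langle\varphi,\Delta\varphi\rangle=-\|\nabla\varphi\|^2$, we have
\[
(2-\theta)\|\nabla\varphi\|^2=\big\langle\varphi,(1-\theta)\tau-\Delta\varphi\big\rangle\leq\|\varphi\|\sqrt{nI_3}\leq\|\varphi\|\sqrt{n\Q(\varphi)}.
\]
This is the first inequality in \eqref{lower}. Finally, $\nabla\varphi\not\equiv0$, since $\varphi$ is nonzero and compactly supported in the connected, non-compact manifold $M$. \qed

\subsection{Proof of Corollary \ref{c:local}}
The constants $C_1,C_2,\dots$ below depend only on $x$ and $F$. Let $\varphi\not\equiv 0$ be smooth, supported in $F$ and of one sign. Since $M$ is connected and not compact, the Poincar\'e inequality $\|\varphi\|\leq C_1\|\nabla\varphi\|$ holds. Then \eqref{lower} implies
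\[
\|\varphi\|^2+\|\nabla\varphi\|^2\leq C_2\Q(\varphi).
\]
By Bochner's formula and \eqref{Q},
\[
\|\nabla^2\varphi\|^2\leq D+C_3\|\nabla\varphi\|^2\leq\Q(\varphi)+C_4\|\nabla\varphi\|^2.
\]
Thus $\|\varphi\|_{W^{2,2}}^2\leq C_5\Q(\varphi)$. If $\delta$ is small, then $|S|\leq C_6\delta\leq\frac12$, and we can expand \eqref{exact} by Taylor's formula. The linear term is a multiple of $\int_M\Delta\varphi\,dV=0$, and the quadratic one was computed in Subsection \ref{secvar}. We conclude that
\[
\A(x_\varphi)-\A(x)\leq-\frac{\theta(1-\theta)}2\Q(\varphi)+C_7\int_M|S|^3\,dV\leq\left(C_8\delta-\frac{\theta(1-\theta)}{2C_5}\right)\|\varphi\|_{W^{2,2}}^2,
\]
and it suffices to decrease $\delta$. \qed

\begin{rem}\label{r:sign}
Assumption \eqref{touch} cannot be removed from the proof: if $\varphi$ has a regular zero, then $e\notin L^2(M)$. For arbitrary $\varphi$, the identities of Section \ref{prel} still give
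\[
\Q(\varphi)\geq-\frac{n-2}{n^2}\int_M(\Delta\varphi)^2\,dV.
\]
Indeed, $\|C+P/n\|^2\geq0$ and \eqref{id1}-\eqref{id2} show that
\[
\Q(\varphi)\geq\left(1-\frac{(n+2)(n-1)}{n^3}\right)D-\frac{(n+2)(n-1)^2}{n^2}\,b,
\]
while $\|R\|^2\geq0$ means that $b\leq D/n$. For $n=2$ this recovers Calabi's inequality $\Q\geq0$. For $n\geq3$ we do not know whether the constant $\frac{n-2}{n^2}$ can be replaced by $0$.
\end{rem}

\section{Arbitrary variations in the rotationally symmetric case}\label{revol}

\subsection{Proof of Theorem \ref{t:rot}}
In this section $\nabla_\omega$ and $\Delta_\omega$ refer to the round metric of $\Sp^m$, and $Dh$, $D^2h$ denote derivatives with respect to $z$.

\step{1}{the second variation in terms of the sections.}
We perturb the support functions of the sections $\{z=\text{const}\}$. For $H(z,\omega)$ close to $h(z)$ in $C^2$, consider
\[
x^H(z,\omega)\doteq(z,H\omega+\nabla_\omega H),\qquad r\doteq\nabla_\omega^2H+H\Id.
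\]
The vector $N\doteq(-DH,\omega)$ is normal to $x^H$, and the form $dN\cdot dx^H$ is block diagonal, with blocks $-D^2H$ and $r$. Moreover $N\cdot(0,\omega)=1$, and the derivatives of $x^H$ span together with $(0,\omega)$ a parallelepiped of volume $\det r$. Thus \eqref{element} gives
\begin{equation}\label{arearot}
\A(x^H)=\int_{G\times\Sp^m}{\det}^\theta(-D^2H)\,{\det}^{1-\theta}(\nabla_\omega^2H+H\Id)\,dz\,d\omega.
\end{equation}
Take $H=h+t\eta$ with $\eta\in C_c^\infty(M)$. The normal speed $\varphi$ of this variation is the product of $\eta$ with a nowhere vanishing smooth function of $z$. By \eqref{second}, it is therefore enough to prove the theorem for the quadratic form
\[
q(\eta)\doteq-\frac1\theta\frac{d^2}{dt^2}\Big|_{t=0}\A(x^{h+t\eta})=(1-\theta)\Q(\varphi).
\]
Set $d\mu\doteq\det^\theta(-D^2h)\,h^{m(1-\theta)}\,dz$. For $v\in C_c^\infty(G)$ define
\[
Z\doteq(D^2h)^{-1}D^2v,\qquad s\doteq\tr Z,\qquad\psi\doteq\frac vh,\qquad\Gamma\doteq h\,(-D^2h)^{-1}D\psi\cdot D\psi\geq0.
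\]
Since $1-\theta=(n+1)\theta$, the criticality of $x$ implies
\begin{equation}\label{ELrot}
\int_G\big(s+m(n+1)\psi\big)\,d\mu=0,\qquad\forall v\in C_c^\infty(G).
\end{equation}
We apply this with $v^2/h$ in place of $v$. As $D^2(v^2/h)=2\psi D^2v-\psi^2D^2h+2hD\psi\otimes D\psi$, we obtain
\begin{equation}\label{ELsquare}
2\int_G\psi s\,d\mu=\int_G\Big(2\Gamma+\big(k-m(n+1)\big)\psi^2\Big)\,d\mu.
\end{equation}

Now let $\eta=v(z)Y(\omega)$, where $-\Delta_\omega Y=(m+\kappa)Y$ and $\int_{\Sp^m}Y^2=1$. Then $\tr(\nabla_\omega^2Y+Y\Id)=-\kappa Y$ and, by Bochner's formula on the sphere,
\[
\int_{\Sp^m}|\nabla^2_\omega Y+Y\Id|^2\,d\omega=\kappa(\kappa+m-1).
\]
Differentiating \eqref{arearot} twice, we find
\begin{align*}
q(vY)&=\frac1\theta\int_G\Big(\theta\tr Z^2+(1-\theta)\kappa(\kappa+m-1)\psi^2-\big(\theta s-(1-\theta)\kappa\psi\big)^2\Big)\,d\mu\\
&=\int_G(\tr Z^2-\theta s^2)\,d\mu+(1-\theta)\kappa\int_G\Big(2\psi s+\big(\kappa+(m-1)(n+2)\big)\psi^2\Big)\,d\mu.
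\end{align*}
We insert \eqref{ELsquare} and use $k-m(n+1)+(m-1)(n+2)=-2$. The outcome is
\begin{equation}\label{modes}
q(vY)=\int_G(\tr Z^2-\theta s^2)\,d\mu+(1-\theta)\kappa\int_G\big(2\Gamma+(\kappa-2)\psi^2\big)\,d\mu.
\end{equation}
The polarized form of the same computation shows that orthogonal spherical harmonics do not interact. Hence, if $\eta=\sum_jv_jY_j$ in an orthonormal basis of spherical harmonics, then $q(\eta)=\sum_jq(v_jY_j)$.

\step{2}{proof of (i).}
The matrix $Z$ is conjugate to a symmetric $k\times k$ matrix, so that $s^2\leq k\tr Z^2$. As $k\theta<1$, the first integral in \eqref{modes} is positive unless $v\equiv0$. For harmonics of degree one, $\kappa=0$. For harmonics of degree at least two, $\kappa\geq m+2$. In both cases the second term in \eqref{modes} is nonnegative. Thus every nonzero mode of positive degree gives a positive contribution to $q(\eta)$, and the mode of degree zero corresponds to $\overline\varphi$. This proves the first assertion of (i). The second follows by applying Theorem \ref{t:main} to $\overline\varphi$.

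\step{3}{reduction of (ii) to a first order inequality.}
Let $k=1$ and $m=n-1$. By (i), only the constant harmonic, for which $\kappa=-m$, is left. Set
\[
p\doteq-h''>0,\qquad W\doteq p^{\theta-1}h^{m(1-\theta)},\qquad f\doteq h^2\psi'=hv'-h'v.
\]
Then
\[
d\mu=Wp\,dz,\qquad\psi-s=\frac{f'}{hp},\qquad\Gamma=\frac{f^2}{h^3p}.
\]
Since $n+1=m+2$, identity \eqref{ELsquare} can be rewritten as
\[
\int_Gs^2\,d\mu=\int_G\big((\psi-s)^2+2\Gamma-m(m+2)\psi^2\big)\,d\mu.
\]
Consequently \eqref{modes} becomes
\begin{equation}\label{radial}
\frac{q(vY)}{1-\theta}=\int_G\big(s^2-2m\Gamma+m(m+2)\psi^2\big)\,d\mu=\int_G\left(\frac{W}{h^2p}(f')^2-2(n-2)\frac{W}{h^3}f^2\right)dz.
\end{equation}
The function $f$ has compact support, and it vanishes identically only if $v$ does. We have to show that the last integral is positive.

\step{4}{a positive supersolution.}
Equation \eqref{ELrot} and the definition of $W$ give
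\begin{equation}\label{ode}
W''=(n^2-1)\frac{Wp}{h},\qquad\frac{p'}p=(n-1)\frac{h'}h-\frac{n+2}{n+1}\frac{W'}W.
\end{equation}
By \eqref{ode}, both $(n+1)Wp$ and $W'h'$ have derivative $(n^2-1)Wph'/h-W'p$. Hence
\[
\mathcal E\doteq(n+1)Wp-W'h'
\]
is constant on the interval $G$. If $\mathcal E<0$, then $h'$ never vanishes. In this case $x$ parametrizes a graph over an annulus in $\R^n$, and Theorem \ref{t:calabi} applies.

Assume then that $\mathcal E\geq0$, and define
\[
f_0\doteq(h')^2+hp>0,\qquad Lf\doteq-\left(\frac{W}{h^2p}f'\right)'-2(n-2)\frac{W}{h^3}f.
\]
We have $f_0'=hp'-h'p$, so the second equation in \eqref{ode} yields
\[
\frac{W}{h^2p}f_0'=(n-2)\frac{Wh'}{h^2}-\frac{n+2}{n+1}\frac{W'}h.
\]
Differentiating once more and using the first equation in \eqref{ode},
\[
\left(\frac{W}{h^2p}f_0'\right)'=\frac{n^2}{n+1}\frac{W'h'}{h^2}-(n^2+2n-4)\frac{Wp}{h^2}-2(n-2)\frac{W(h')^2}{h^3}.
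\]
It follows that
\[
Lf_0=\frac{n^2}{n+1}\frac{\mathcal E}{h^2}\geq0.
\]
After an integration by parts, the last integral in \eqref{radial} equals
\[
\int_G\frac{Wf_0^2}{h^2p}\left(\Big(\frac f{f_0}\Big)'\right)^2dz+\int_G\frac{Lf_0}{f_0}f^2\,dz.
\]
This is positive for every nonzero $f$ with compact support, and (ii) is proved. \qed

\section{Failure of one-sided maximality for the Calabi area}\label{fail}

\subsection{Proof of Proposition \ref{p:counter}}
We use the coordinates $\sigma_i=\log y_i$, and subscripts of $\eta$ denote derivatives with respect to $\sigma$. Since $D^2u=\operatorname{diag}(y_i^{-2})$,
\[
\mathcal C(u+t\eta)=\int{\det}^{\frac12}(\Id+tT)\,d\sigma,\qquad T\doteq(\eta_{ij})-\operatorname{diag}(\eta_1,\dots,\eta_n).
\]
As $\int\tr T\,d\sigma=0$ for all compactly supported $\eta$, the function $u$ is critical. Let $w\doteq n^{-1/2}(1,\dots,1)$. The products of first and second derivatives of $\eta$ which occur in $|T|^2$ and $(\tr T)^2$ integrate to zero, and $\int\sum_{i,j}\eta_{ij}^2=\int(\Delta_\sigma\eta)^2$. Therefore
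\[
\frac{d^2}{dt^2}\Big|_{t=0}\mathcal C(u+t\eta)=\frac14\int\big((\tr T)^2-2|T|^2\big)\,d\sigma=\frac14\int\Big(n(\partial_w\eta)^2-2|\nabla_\sigma\eta|^2-(\Delta_\sigma\eta)^2\Big)\,d\sigma.
\]
Write $\sigma=\rho w+\sigma'$ with $\sigma'\perp w$. Choose $\eta=\alpha(\eps\rho)\beta(\eps^2\sigma')$, where $\alpha,\beta\geq0$ are fixed nonzero test functions. The last expression is then
\[
\frac{\eps^{1-2n}}4\left((n-2)\,\eps^2\int(\alpha')^2\int\beta^2+O(\eps^4)\right),
\]
which is positive for $n\geq3$ and small $\eps>0$. \qed

\appendix

\section{The integrability conditions}\label{AppA}

We derive \eqref{integr} from \eqref{structure}; compare \cite{LSZ}. Let the curvature tensor be defined by $f_{,ijk}-f_{,ikj}=\mathcal R_{lijk}f_{,l}$, so that $\mathcal R_{liji}=\Ric_{lj}$ and $\mathcal R_{kijk}=-\Ric_{ij}$. Differentiating the first equation in \eqref{structure} gives
\[
x_{,ijk}=\big(A_{ijl,k}+A_{ijr}A_{rkl}-\delta_{ij}B_{kl}\big)x_{,l}+A_{ijk}\,\xi,
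\]
and hence
\[
\mathcal R_{lijk}=A_{ijl,k}-A_{ikl,j}+A_{ijr}A_{rkl}-A_{ikr}A_{rjl}-\delta_{ij}B_{kl}+\delta_{ik}B_{jl}.
\]
We contract first $i$ with $k$, and then $l$ with $k$. Since $A$ and $B$ are trace-free, we get
\[
\Ric_{ij}=A_{ijk,k}+A_{ikl}A_{jkl}+(n-1)B_{ij},\qquad-\Ric_{ij}=A_{ijk,k}-A_{ikl}A_{jkl}+B_{ij}.
\]
The sum and the difference of these equations are the first and the third identity in \eqref{integr}. Finally,
\[
\xi_{,ij}=-\big(B_{il,j}+B_{ik}A_{kjl}\big)x_{,l}-B_{ij}\,\xi
\]
is symmetric in $i$ and $j$. Thus $B_{il,j}+B_{ik}A_{kjl}=B_{jl,i}+B_{jk}A_{kil}$, and contracting $l$ with $j$ gives the second identity.

\end{document}
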